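\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{Superpolynomial Lower Bounds for Uniform Recovery of Sparse Signals from Gaussian Measurements by the Homotopy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homotopy (LARS-Lasso) algorithm recovers a sparse signal $x$ from $y=Ax$ by following the Lasso path, one affine piece per iteration. An $m\times n$ Gaussian matrix $A$ with $m$ of order $K\log(en/K)$ allows every $K$-sparse signal to be recovered in this way. We ask whether the number of iterations is then polynomial for every such signal, and we show that it is not. First, we prove that any set of $m\times k$ matrices which is invariant under the rotations of $\R^k$ fixing the all-ones vector, and has Gaussian measure at least $\exp(-ck/\log^3k)$, is likely to contain a submatrix formed from $k$ out of $O(k\log k)$ independent Gaussian columns. Then, we describe a nearly orthogonal configuration of columns on which the Lasso path oscillates exponentially often. Combining the two, we show that for $K\le\min\{m,n\}$, with high probability some $K$-sparse signal requires at least $2^{L-1}$ iterations, where $L=\lfloor\min\{K/\sqrt m,K^{1/3}\}/\log^4n\rfloor$. In the other direction, $K$ iterations suffice if the restricted isometry constant satisfies $\delta_{K+1}<1/\sqrt{K+1}$. Hence, for $n$ polynomial in $K$, the number of Gaussian measurements needed for uniform recovery in polynomially many iterations is $K^2$, up to logarithmic factors.
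\end{abstract}

\section{Introduction}

A basic task in compressed sensing, imaging and statistical regression is to find a $K$-sparse vector $x\in\R^n$ (one with at most $K$ nonzero entries) from the measurements
\begin{equation}\label{e:model}
y=Ax,
\end{equation}
where the sensing matrix $A\in\R^{m\times n}$ is known. The standard convex approach is
\begin{equation}\label{e:l1}
\min\|z\|_1\quad\text{subject to}\quad Az=y.
\end{equation}
It is usually analyzed through the restricted isometry constant (RIC) $\delta_K$, the least $\delta\ge0$ with
\[
(1-\delta)\|z\|_2^2\le\|Az\|_2^2\le(1+\delta)\|z\|_2^2
\]
for all $K$-sparse $z$ \cite{CanT05}. We call a matrix with $m$ rows \emph{Gaussian} if its entries are independent $\mathcal N(0,1/m)$ variables. If $m\ge CK\log(en/K)$, then with high probability a Gaussian matrix has a small $\delta_{2K}$, and \eqref{e:l1} returns $x$ \cite{CanT05,FR13}. This guarantee is \emph{uniform}: one draw of $A$ serves all $K$-sparse signals.

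A classical exact solver for \eqref{e:l1} is the homotopy algorithm of Osborne, Presnell and Turlach \cite{OsbPT00}, which is also the Lasso version of least angle regression (LARS) \cite{EfrHJT04}. It computes the Lasso path
\begin{equation}\label{e:lasso}
z(\lambda)=\arg\min_{z}\ \tfrac12\|y-Az\|_2^2+\lambda\|z\|_1,\qquad\lambda>0.
\end{equation}
The path is piecewise affine and tends to a solution of \eqref{e:l1} as $\lambda\to0$. Each iteration of Algorithm~\ref{a:hom} traverses one piece.

\begin{algorithm}[h]
\caption{The homotopy algorithm (\cite{OsbPT00}, \cite{EfrHJT04})}\label{a:hom}
Input: $A$ and $y$. Start from $z=0$ and $\lambda=\|A^\top y\|_\infty$. While $\lambda>0$:
\begin{algorithmic}[1]
\STATE determine the support $S$ and the sign vector $s$ of the path just below $\lambda$,
\STATE set $v_S=(A_S^\top A_S)^{-1}s$ and $v_j=0$ for $j\notin S$,
\STATE find the largest $t\le\lambda$ such that $z+t'v$ solves \eqref{e:lasso} at $\lambda-t'$ for all $0\le t'<t$,
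\STATE replace $(z,\lambda)$ by $(z+tv,\lambda-t)$.
\end{algorithmic}
Output: $z$.
\end{algorithm}

Let $N(A,y)$ be the number of maximal subintervals of $(0,\|A^\top y\|_\infty]$ on which the path is affine, and let
\[
N_K(A)=\max\{N(A,Ax):\ x\text{ is $K$-sparse}\}.
\]
Thus $N_K(A)$ is the number of iterations needed to handle all $K$-sparse signals.

In experiments the path is short \cite{RosZ07,DonT08}. Donoho and Tsaig \cite{DonT08} proved that $K$ iterations suffice when the mutual coherence is below $1/(2K-1)$. For random matrices this requires $m$ of order $K^2\log n$, although they observed the same behavior for typical signals when $m$ is about $2K\log n$. Other conditions under which no index ever leaves the support appear in \cite{EfrHJT04,DuaSBIW11}.

On the negative side, G\"artner, Jaggi and Maria \cite{GarJM12} constructed exponentially long paths for support vector machines. Mairal and Yu \cite{MaiY12} constructed a Lasso path with $(3^n+1)/2$ pieces, and Sharma \cite{Sha26} recently gave a version with polynomial bit length. These examples use specially designed matrices, and Li and Singer \cite{LiS18} showed that such examples are fragile. If $m\ge n$, the vector $y$ is fixed, and a small Gaussian matrix is added to $A$, then $N(A,y)$ is polynomial with high probability.

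The theorem of Li and Singer fixes $y$ before the matrix is drawn, whereas uniform recovery has the opposite order of quantifiers. This leaves two questions. (1) For a Gaussian matrix with the usual $O(K\log(en/K))$ rows, does the homotopy algorithm recover every $K$-sparse signal in polynomially many iterations? (2) If not, how many Gaussian measurements make it do so? Theorem~\ref{t:main} answers the first question in the negative. Corollary~\ref{c:threshold} answers the second up to logarithmic factors.

Our starting point is the analysis of block orthogonal matching pursuit by Wen, Zhou, Liu, Lai and Tang \cite{WenZLLT19}. They bound the margin between the correlations inside and outside the support by a multiple of $1-\sqrt{\nu+1}\,\delta_{K+1}$, where $\nu$ is an $\ell_1/\ell_2$ measure of the flatness of the signal. They also show that, at the threshold, a flat vector can bring a whole block of outside columns into a tie with the support. We apply this idea to the sign vector in line 2 of Algorithm~\ref{a:hom}, which is flat whatever the signal is. Below the threshold all margins are positive and the path is monotone. Above it, we tie a block of columns, after which their motion is governed by their mutual correlations, however small these are. The main difficulty is to find the required configuration inside a matrix that we do not design.

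The contributions of this paper are the following.
\begin{itemize}
\item We prove that a Gaussian matrix with $O(k\log k)$ columns is likely to have a $k$-column submatrix in any prescribed rotation-invariant set of measure at least $\exp(-ck/\log^3k)$, see Theorem~\ref{t:hit}. The number of rows is arbitrary.
\item We show that $\delta_{K+1}<1/\sqrt{K+1}$ implies $N_K(A)\le K$, see Theorem~\ref{t:short}, while a suitable block of $2L$ columns, all but two of them almost tied, forces $2^{L-1}$ iterations, see Theorem~\ref{t:long}.
\item We prove that a Gaussian matrix satisfies $N_K(A)\ge2^{L-1}$ with high probability, where $L$ equals $\min\{K/\sqrt m,K^{1/3}\}$ up to a logarithmic factor, see Theorem~\ref{t:main}. For $n$ polynomial in $K$ and the usual number of measurements, this is $\exp(K^{1/3-o(1)})$. Consequently, the bound of \cite{LiS18} cannot be made uniform in $y$, see Corollary~\ref{c:smooth}.
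\end{itemize}
We are not aware of any earlier superpolynomial lower bound for the Lasso path of a matrix with independent identically distributed entries.

Section~\ref{s:pre} fixes the notation and lists the known results that we use. The main results are stated in Section~\ref{s:main} and proved in Section~\ref{s:proofs}. Section~\ref{s:con} closes with some open problems.

\section{Preliminaries}\label{s:pre}

{\it Notations:} Logarithms are natural. The $j$-th column of $A$ is $A_j$, and $A_S$ consists of the columns indexed by $S$. We write $[j]=\{1,\dots,j\}$, $\one$ for an all-ones vector, and $\one_S$ for the indicator vector of $S$. The norm $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. For a matrix $X$ of full column rank, put
\[
P_X^\perp=I-X(X^\top X)^{-1}X^\top,\qquad \xi(X)=X(X^\top X)^{-1}\one .
\]
Note that $X^\top\xi(X)=\one$. The law of an $m\times j$ Gaussian matrix is denoted by $\mu_j$.

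\subsection{The Lasso Path}

The following facts can be found in \cite[Section 2]{MaiY12} and \cite{Tib13}.

\begin{lemma}\label{l:kkt}
A vector $z$ solves \eqref{e:lasso} if and only if $c=A^\top(y-Az)$ satisfies $\|c\|_\infty\le\lambda$, and $c_j=\lambda\operatorname{sign}(z_j)$ whenever $z_j\ne0$. The solution is unique if the columns with $|c_j|=\lambda$ are linearly independent. If this holds for every $\lambda>0$, then the path is continuous, each support $S$ with sign vector $s$ occurs on an interval, and on that interval
\[
z_S(\lambda)=(A_S^\top A_S)^{-1}(A_S^\top y-\lambda s).
\]
For a Gaussian matrix, almost surely the independence condition holds for all $y$ and all $\lambda>0$.
\end{lemma}

\subsection{Some Probabilistic Lemmas}

Besides standard facts, we use three published results. The first is a singular value estimate, see \cite[Theorem II.13]{DavS01}.

\begin{lemma}\label{l:sv}
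Let $X$ be an $m\times k$ Gaussian matrix with $k\le m$, and let $t>0$. With probability at least $1-2e^{-mt^2/2}$, all singular values of $X$ are within $\sqrt{k/m}+t$ of $1$.
\end{lemma}

The second is a Gaussian form of the Brascamp--Lieb inequality. It is a special case of \cite[Theorem 1]{CheDP15}.

\begin{lemma}\label{l:bl}
Let $(Y_1,\dots,Y_q)$ be a centered Gaussian vector with block covariance matrix $\Sigma=(\Sigma_{il})$. Suppose that $\Sigma\preceq\sigma\operatorname{diag}(\Sigma_{11},\dots,\Sigma_{qq})$. Then, for nonnegative measurable $f_i$,
\[
\EE\prod_{i=1}^qf_i(Y_i)\le\prod_{i=1}^q\big(\EE f_i(Y_i)^\sigma\big)^{1/\sigma}.
\]
\end{lemma}

A nonempty family $\mathcal H$ of sets is \emph{$r$-spread} if every set $J$ is contained in at most $r^{|J|}|\mathcal H|$ members of $\mathcal H$. The third result is the theorem on spread families of Frankston, Kahn, Narayanan and Park \cite[Theorem 1.6]{FraKNP21}, which builds on \cite{AlwLWZ21}.

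\begin{lemma}\label{l:spread}
There are absolute constants $C_0,k_0$ with the following property. Let $k\ge k_0$, and let $\mathcal H$ be an $r$-spread family of $k$-subsets of $[M]$. If $C_0rM\log k\le n\le M$, then a uniformly random $n$-subset of $[M]$ contains a member of $\mathcal H$ with probability at least $3/4$.
\end{lemma}

\section{Main Results}\label{s:main}

\subsection{A General Theorem on Gaussian Submatrices}

Let $\mathcal O_k$ be the group of $k\times k$ orthogonal matrices $O$ with $O\one=\one$. It contains all permutation matrices. A Borel set $\cE\subset\R^{m\times k}$ is called \emph{invariant} if $XO\in\cE$ whenever $X\in\cE$ and $O\in\mathcal O_k$. Since
\begin{equation}\label{e:inv}
P^\perp_{XO}=P^\perp_X,\qquad\xi(XO)=\xi(X)\qquad(O\in\mathcal O_k),
\end{equation}
any Borel condition on $P_X^\perp$ and $\xi(X)$ defines an invariant set. Put
\[
k_*=\frac{k}{4000\log^3k}.
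\]
Our first lemma says that conditioning on an invariant set, even one of very small measure, has a limited effect on any few columns.

\begin{lemma}\label{l:marg}
Let $k$ exceed a suitable absolute constant, and let $\cE\subset\R^{m\times k}$ be invariant with $\mu_k(\cE)\ge e^{-k_*}$. Let $\pi$ be $\mu_k$ conditioned on $\cE$. Then, for $1\le j\le k$ and every Borel set $\cT\subset\R^{m\times j}$,
\[
\pi\{X:X_{[j]}\in\cT\}\le\max\{k^{-2j},\,e^{6j}\mu_j(\cT)\}.
\]
\end{lemma}
\begin{proof}See Section~\ref{ss:marg}.\end{proof}

Together with Lemma~\ref{l:spread}, this gives the following theorem.

\begin{theorem}\label{t:hit}
There are absolute constants $C_1\ge1$ and $k_1$ such that the following holds for all $m\ge1$ and $k\ge k_1$. Let $\cE\subset\R^{m\times k}$ be invariant with $\mu_k(\cE)\ge e^{-k_*}$, and let $A$ be an $m\times n$ Gaussian matrix with $n\ge C_1k\log k$. Then, with probability at least $1/2$, there is a set $S\subset[n]$ of size $k$ with $A_S\in\cE$.
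\end{theorem}
\begin{proof}See Section~\ref{ss:hit}.\end{proof}

\begin{remark}
Theorem~\ref{t:hit} is a nonlinear relative of Lueker's theorem \cite{Lue98} that random subset sums approximate a target with exponential accuracy. That theorem was used in \cite{PenRNVP20} to find prescribed networks inside random ones. Invariance under permutations alone would not suffice here, as one sees from the event that some column lies in a given set of measure $k^{-10}$.
\end{remark}

\subsection{Paths with Positive Margins}

On a piece of the path with support $S$ and signs $s$, the correlations of the active columns with the residual have absolute value $\lambda$. The correlation of a column $j\notin S$ has derivative $A_j^\top A_S(A_S^\top A_S)^{-1}s$ with respect to $\lambda$. We call one minus this derivative the \emph{margin} of the column. The inequality behind \cite[Lemma 4]{WenZLLT19} shows that all margins are positive when the RIC is small.

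\begin{theorem}\label{t:short}
Let $K<n$ and $\delta_{K+1}<1/\sqrt{K+1}$. Then
\begin{equation}\label{e:margin}
|A_j^\top A_S(A_S^\top A_S)^{-1}s|<1\qquad\text{whenever } |S|\le K,\ j\notin S,\ \|s\|_\infty\le1 .
\end{equation}
Moreover, the homotopy algorithm recovers every $K$-sparse signal, and $N_K(A)\le K$.
\end{theorem}
\begin{proof}See Section~\ref{ss:short}.\end{proof}

Theorem~\ref{t:short} is a simple RIC counterpart of the coherence theorem in \cite{DonT08}. For the extremal matrix of \cite[Theorem 2]{WenZLLT19}, with block RIC $1/\sqrt{K+1}$, let $S$ consist of the first $K$ blocks and let $U$ be the last block. Then $A_U^\top\xi(A_S)=\one$, so all margins in $U$ vanish together. We next show what such a tie can do to the path.

\subsection{Paths with Vanishing Margins}

Let $m\ge20$ and $L\ge2$, and put
\[
d=2L,\qquad\epsilon=1/m,\qquad\eta=\epsilon^L.
\]
For $\zeta=(u_1,v_1,\dots,u_L,v_L)\in\R^d$ and $t\in[-1,1]$, define
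\begin{equation}\label{e:Phi}
\Phi_t(\zeta)=\frac12(u_1-v_1-t)^2+\frac12\sum_{\ell=2}^L\big(u_\ell-v_\ell-2\epsilon(u_{\ell-1}+v_{\ell-1})+\epsilon^{\ell-1}\big)^2+\sum_{\ell=1}^Lu_\ell v_\ell .
\end{equation}
Up to a term that does not depend on $\zeta$,
\[
\Phi_t(\zeta)=\tfrac12\zeta^\top H_0\zeta-(b+ta_0)^\top\zeta,\qquad a_0=(1,-1,0,\dots,0)^\top,
\]
where the symmetric matrix $H_0$ and the vector $b$ do not depend on $t$.

The matrix $H_0$ is close to the identity. Indeed, let $(D\zeta)_\ell=u_\ell-v_\ell$ and $(F\zeta)_\ell=2\epsilon(u_{\ell-1}+v_{\ell-1})$, with $(F\zeta)_1=0$. Then
\[
\zeta^\top H_0\zeta=\|(D-F)\zeta\|^2+2\sum_\ell u_\ell v_\ell,\qquad\|\zeta\|^2=\|D\zeta\|^2+2\sum_\ell u_\ell v_\ell .
\]
As $\|D\|=\sqrt2$ and $\|F\|=2\sqrt2\epsilon$, we get
\begin{equation}\label{e:H0}
\|H_0-I\|\le8\epsilon+8\epsilon^2\le9\epsilon .
\end{equation}

\begin{definition}\label{d:fold}
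Let $B\in\R^{m\times d}$. A matrix $X\in\R^{m\times k}$ of full column rank \emph{folds} $B$ if, for some $\gamma>0$,
\begin{equation}\label{e:fold}
\|\one-B^\top\xi(X)-a_0\|\le\eta,\qquad\|\gamma^{-1}B^\top P_X^\perp B-H_0\|\le\eta .
\end{equation}
\end{definition}

The first condition makes all but two of the margins of $B$ almost zero. The second prescribes the correlations that remain after projecting away $X$.

\begin{theorem}\label{t:long}
Let $A$ satisfy the independence condition of Lemma~\ref{l:kkt} for all $y$ and $\lambda>0$. Let $S$ and $U$ be disjoint subsets of $T\subset[n]$ with $|U|=d$. Suppose that $A_T$ has full column rank, that $A_S$ folds $A_U$, and that
\begin{equation}\label{e:w}
w=A_T(A_T^\top A_T)^{-1}\one_{S\cup U}\quad\text{satisfies}\quad|A_j^\top w|<1\ \text{ for all } j\notin T .
\end{equation}
Then there is a signal $x$ supported in $T$ with $N(A,Ax)\ge2^{L-1}$.
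\end{theorem}
\begin{proof}See Section~\ref{ss:long}.\end{proof}

\begin{remark}
The minimizer of \eqref{e:Phi} over $\zeta\ge0$ computes the iterates of the tent map. The use of these iterates to produce many affine pieces from few nonlinear units is borrowed from depth separation results for neural networks \cite{Tel16}.
\end{remark}

\subsection{Paths of Gaussian Matrices}

Folding is a rare event, but not too rare for Theorem~\ref{t:hit}.

\begin{lemma}\label{l:prob}
Let $L\ge2$, $d=2L$ and $64d\sqrt m\le k\le m/4$. Let $B\in\R^{m\times d}$ be a fixed matrix with
\begin{equation}\label{e:B}
\|B^\top B-I\|_F\le4d/\sqrt m .
\end{equation}
Then an $m\times k$ Gaussian matrix folds $B$ with probability at least
\[
\exp\big(-400d^2m/k-2d^3\log m\big).
\]
\end{lemma}
\begin{proof}See Section~\ref{ss:prob}.\end{proof}

Theorems~\ref{t:hit} and~\ref{t:long} and Lemma~\ref{l:prob} lead to our main result.

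\begin{theorem}\label{t:main}
There are absolute constants $c>0$ and $n_0$ such that the following holds. Let $n\ge n_0$ and $K\le\min\{m,n\}$, and suppose that
\begin{equation}\label{e:L}
L=\left\lfloor\frac{\min\{K/\sqrt m,\ K^{1/3}\}}{\log^4n}\right\rfloor\ge2 .
\end{equation}
Let $A$ be an $m\times n$ Gaussian matrix. Then, with probability at least $1-n^{-c}$, there is a $K$-sparse signal on which the homotopy algorithm performs at least $2^{L-1}$ iterations, that is,
\[
N_K(A)\ge2^{L-1}.
\]
\end{theorem}
\begin{proof}See Section~\ref{ss:main}.\end{proof}

For $L\le1$ the conclusion is trivial. If $n\le K^{O(1)}$ and $K\le m\le K^{4/3}$, the bound is $\exp(K^{1/3-o(1)})$. This range includes $m=CK\log(en/K)$ for every constant $C\ge1$, so the answer to question (1) is no. For question (2), we have the following result.

\begin{corollary}\label{c:threshold}
Let $A$ be an $m\times n$ Gaussian matrix, where $n$ is sufficiently large and $\log^{18}n\le K<n$.
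\begin{enumerate}
\item If $K\le m\le K^2/\log^{12}n$, then $N_K(A)\ge n^{(\log n)/2}$ with probability at least $1-n^{-c}$.
\item If $m\ge CK^2\log n$, where $C$ is an absolute constant, then $N_K(A)\le K$ with probability at least $1-2/n$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $L\ge\lfloor\log^2n\rfloor$, and Theorem~\ref{t:main} applies. In the second case, apply Lemma~\ref{l:sv} with $t^2=2(K+2)(\log n)/m$ to each of the at most $n^{K+1}$ sets of $K+1$ columns. With probability at least $1-2/n$, this gives $\delta_{K+1}\le3(\sqrt{(K+1)/m}+t)<1/\sqrt{K+1}$. Now use Theorem~\ref{t:short}.
\end{proof}

The order $K^2\log n$ in the second part is the one that the coherence condition of \cite{DonT08} gives. The new statement is the first part. It shows that this order cannot be reduced by more than logarithmic factors, even if any polynomial number of iterations is allowed in place of $K$.

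Taking $K=n$ in Theorem~\ref{t:main} gives a result on ordinary regression designs.

\begin{corollary}\label{c:smooth}
Let $n$ be sufficiently large, let $n\le m\le n^{4/3}$, and let $A$ be an $m\times n$ Gaussian matrix. With probability at least $1-n^{-c}$,
\[
\max_{y\in\R^m}N(A,y)\ge2^{\,n^{1/3}/\log^4n\,-\,2}.
\]
\end{corollary}

For the same matrices and each fixed $y$, the main theorem of \cite{LiS18} gives $N(A,y)=O(m^{1.1}(n/\beta)^6)$ with probability at least $1-\beta$. By Corollary~\ref{c:smooth}, no polynomial bound holds for all $y$ simultaneously.

\begin{remark}
The signal in Theorem~\ref{t:main} depends on $A$, and the oscillations of its path have very small amplitude. The theorem therefore concerns exact path following. It is consistent with the good behavior observed on typical signals, and with the guarantees for approximate path following in \cite{MaiY12,XiaZ13}.
\end{remark}

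\section{Proofs}\label{s:proofs}

The results are proved in the order in which they were stated.

\subsection{Proof of Lemma~\ref{l:marg}}\label{ss:marg}

Let $p=\mu_k(\cE)$ and $\alpha=\pi\{X:X_{[j]}\in\cT\}$. If $j\ge k_*$, then $\alpha\le\mu_j(\cT)/p\le e^j\mu_j(\cT)$. So we may assume that $j<k_*$ and $\alpha\ge k^{-2j}$. Put
\[
\theta=1/\log k,\qquad q=\lceil k_*/j\rceil,\qquad\text{so that}\quad k_*\le qj\le2k_* .
\]
Let $O_1,\dots,O_q$ be independent and Haar distributed in $\mathcal O_k$. Let $V_i$ consist of the first $j$ columns of $O_i$, and let $V=[V_1,\dots,V_q]$. The proof has two steps. In the first step, we show that
\begin{equation}\label{e:V}
\PP(\|V\|^2>1+\theta)\le\alpha^q/2 .
\end{equation}
In the second step, we estimate from both sides the probability that all the matrices $XV_i$ lie in $\cT$.

We begin with \eqref{e:V}. Let $e=\one/\sqrt k$, and let the columns of $Q$ be an orthonormal basis of $e^\perp$. Then $O_i=ee^\top+QO_i'Q^\top$, where the $O_i'$ are independent Haar orthogonal matrices of size $k-1$. Let $E$ consist of the first $j$ columns of the identity. Take a polar decomposition $Q^\top E=W_0R$, where $W_0$ has orthonormal columns and $\|R\|\le1$. Then
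\[
V_i=ee^\top E+QW_iR,\qquad W_i=O_i'W_0,
\]
and the $W_i$ are independent uniform $j$-frames in $\R^{k-1}$. The two summands have orthogonal ranges, so
\[
\|V\|^2\le qj/k+\|[W_1,\dots,W_q]\|^2 .
\]
We may realize $W_i$ as $\Gamma_i(\Gamma_i^\top\Gamma_i)^{-1/2}$, where $\Gamma=[\Gamma_1,\dots,\Gamma_q]$ is a $(k-1)\times qj$ Gaussian matrix. Since $\sigma_{\min}(\Gamma_i)\ge\sigma_{\min}(\Gamma)$,
\[
\|[W_1,\dots,W_q]\|\le\sigma_{\max}(\Gamma)/\sigma_{\min}(\Gamma).
\]
For large $k$ we have $\sqrt{qj/(k-1)}\le\theta/20$. By Lemma~\ref{l:sv} with $t=\theta/20$,
\[
\|V\|^2\le\frac\theta2+\Big(\frac{1+\theta/10}{1-\theta/10}\Big)^2\le1+\theta
\]
except with probability $2\exp(-(k-1)/(800\log^2k))$. On the other hand,
\[
\alpha^q\ge k^{-2jq}\ge\exp(-4k_*\log k)=\exp\big(-k/(1000\log^2k)\big).
\]
Hence \eqref{e:V} holds for large $k$.

Now let $X\sim\pi$ be independent of $V$. Both $\mu_k$ and $\cE$ are invariant under $\mathcal O_k$, so $\PP(XV_i\in\cT)=\alpha$. Given $X$, the events $\{XV_i\in\cT\}$ are independent and have equal probabilities. By Jensen's inequality, they all occur with probability at least $\alpha^q$. Using \eqref{e:V} and $\pi\le\mu_k/p$, we obtain
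\[
\frac{\alpha^q}2\le\frac1p\,\PP\big(YV_i\in\cT\text{ for all }i,\ \|V\|^2\le1+\theta\big),
\]
where $Y\sim\mu_k$ is independent of $V$.

For fixed $V$, the Gaussian vector $(YV_1,\dots,YV_q)$ has covariance $m^{-1}(V^\top V)\otimes I_m$, and each $YV_i$ has law $\mu_j$. Thus Lemma~\ref{l:bl} applies with $\sigma=1+\theta$ and yields
\[
\alpha^q\le\frac2p\,\mu_j(\cT)^{q/(1+\theta)} .
\]
Since $(2/p)^{1/q}\le2e^{k_*/q}\le2e^j$ and $\theta\le1$, it follows that $\alpha^{1+\theta}\le4e^{2j}\mu_j(\cT)$. Finally, $\alpha^\theta\ge k^{-2j\theta}=e^{-2j}$. Therefore $\alpha\le4e^{4j}\mu_j(\cT)\le e^{6j}\mu_j(\cT)$. \qed

\subsection{Proof of Theorem~\ref{t:hit}}\label{ss:hit}

We first remove from $\cE$ the matrices that contain an atypical set of columns, and then construct a spread family. Let $p=\mu_k(\cE)$, and let $\pi$ be as in Lemma~\ref{l:marg}.

For $1\le j\le k$ and $Y\in\R^{m\times j}$, define
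\[
g_j(Y)=p^{-1}\mu_{k-j}\{Z:[Y,Z]\in\cE\},\qquad\cT_j=\{Y:g_j(Y)>e^{7j}\},
\]
where $g_k$ is $p^{-1}$ times the indicator of $\cE$. The function $g_j$ is symmetric in the columns of $Y$. For every $j$-set $J$, it is the density of $X_J$ with respect to $\mu_j$ when $X\sim\pi$. Hence $\alpha_j=\pi\{X_J\in\cT_j\}$ satisfies $\alpha_j\ge e^{7j}\mu_j(\cT_j)$. Lemma~\ref{l:marg} gives $\alpha_j\le\max\{k^{-2j},e^{-j}\alpha_j\}$, and so $\alpha_j\le k^{-2j}$.

Let $\cE'$ be the set of those $X\in\cE$ with $X_J\notin\cT_{|J|}$ for every nonempty $J\subset[k]$. It is invariant under permutations of the columns. As $\sum_{j\ge1}\binom kjk^{-2j}\le1/2$, we have
\begin{equation}\label{e:Eprime}
\mu_k(\cE')\ge p/2,\qquad\mu_{k-j}\{Z:[Y,Z]\in\cE'\}\le e^{7j}p\quad\text{for all }Y\in\R^{m\times j}.
\end{equation}
For the second inequality, note that the set is empty if $Y\in\cT_j$, and has measure at most $pg_j(Y)$ otherwise.

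Keep $m,k,n,p$ fixed, and let $G$ be an $m\times M$ Gaussian matrix with $M$ very large. Let
\[
\mathcal H=\{S\subset[M]:|S|=k,\ G_S\in\cE'\}.
\]
For $J\subset[M]$ of size $j\le k$, let $f_J$ be the fraction of the $k$-sets containing $J$ that belong to $\mathcal H$. By \eqref{e:Eprime}, $\EE f_\emptyset\ge p/2$, and $\EE(f_J\mid G_J)\le e^{7j}p$ for $j\ge1$. Changing one column outside $J$ changes $f_J$ by at most $(k-j)/(M-j)\le k/M$. By the bounded differences inequality,
\[
\PP\big(|f_J-\EE(f_J\mid G_J)|>p/4\big)\le2\exp\big(-Mp^2/(8k^2)\big).
\]
There are at most $(M+1)^k$ sets $J$. So, for $M$ large enough, with probability at least $3/4$ none of these deviations occurs. In that case $\mathcal H$ is nonempty, and for $j\ge1$ the fraction of its members containing $J$ is
\[
\frac{f_J\binom{M-j}{k-j}}{f_\emptyset\binom Mk}\le\frac{(e^{7j}+1/4)p}{p/4}\Big(\frac kM\Big)^j\le\Big(\frac{e^9k}M\Big)^j .
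\]
That is, $\mathcal H$ is $(e^9k/M)$-spread.

Take $C_1=\max\{1,e^9C_0\}$, and let $W$ be a uniformly random $n$-subset of $[M]$, independent of $G$. By Lemma~\ref{l:spread}, $W$ contains a member of $\mathcal H$ with probability at least $(3/4)^2>1/2$. Since $G_W$ is an $m\times n$ Gaussian matrix, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{t:short}}\label{ss:short}

We first prove \eqref{e:margin}, and may assume that $s\ne0$. Let $v\in\R^n$ equal $(A_S^\top A_S)^{-1}s$ on $S$ and zero elsewhere. Let $h=\pm\sqrt K\|v\|e_j$, where $e_j$ is the $j$-th unit vector and the sign is that of $A_j^\top Av$. On $S\cup\{j\}$ the matrix $A^\top A-I$ has norm at most $\delta_{K+1}$, and $\|v-h\|=\sqrt{K+1}\|v\|$. Thus
\[
\|Av\|^2-\sqrt K\|v\|\,|A_j^\top Av|=(v-h)^\top A^\top Av\ge(1-\sqrt{K+1}\,\delta_{K+1})\|v\|^2>0 .
\]
This is the central inequality in the proof of \cite[Lemma 4]{WenZLLT19}, with $\nu=K$. Since $\|Av\|^2=v_S^\top s\le\sqrt K\|v\|$, we get \eqref{e:margin}.

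Let $x\neq0$ be $K$-sparse with support $\Omega$, and solve \eqref{e:lasso} with the columns of $A_\Omega$ only. The residual $r$ lies in the range of $A_\Omega$, and $A_\Omega^\top r=\lambda s$ with $\|s\|_\infty\le1$. Therefore $r=\lambda A_\Omega(A_\Omega^\top A_\Omega)^{-1}s$, and \eqref{e:margin} gives $|A_j^\top r|<\lambda$ for $j\notin\Omega$. By Lemma~\ref{l:kkt}, the restricted solution is the unique solution of \eqref{e:lasso}. It tends to $x$ as $\lambda\to0$.

On an interval with support $S\subset\Omega$ and signs $s$, we have $-dz_S/d\lambda=(A_S^\top A_S)^{-1}s$. For $i\in S$ and $S'=S\setminus\{i\}$, block elimination shows that the $i$-th entry of this vector is
\[
\frac{s_i-A_i^\top A_{S'}(A_{S'}^\top A_{S'})^{-1}s_{S'}}{\|P^\perp_{A_{S'}}A_i\|^2}.
\]
By \eqref{e:margin}, it has the sign of $s_i$. Hence, as $\lambda$ decreases, a nonzero entry of $z(\lambda)$ grows in absolute value and never returns to zero. The path thus has at most $K$ nonzero sign patterns, and $N(A,Ax)\le K$. \qed

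\subsection{Proof of Theorem~\ref{t:long}}\label{ss:long}

Put $H=\gamma^{-1}A_U^\top P^\perp_{A_S}A_U$ and $a=\one-A_U^\top\xi(A_S)$, with $\gamma$ as in \eqref{e:fold}. By \eqref{e:H0}, $\|H-I\|\le9\epsilon+\eta\le1/2$. For $t\in[-1,1]$, let
\[
\zeta(t)=\arg\min_{\zeta\ge0}\ \tfrac12\zeta^\top H\zeta-(b+ta)^\top\zeta .
\]
We first show that $\zeta(t)$ oscillates, and then that it is part of a Lasso path.

Let $\tau(t)=2|t|-1$, and let $\tau^{\ell}$ be its $\ell$-th iterate. Let $\zeta^0(t)$ be the vector whose entries $u_\ell$ and $v_\ell$ are the positive and negative parts of $\epsilon^{\ell-1}\tau^{\ell-1}(t)$. Every term of \eqref{e:Phi} is nonnegative for $\zeta\ge0$ and vanishes at $\zeta^0(t)$. So $\zeta^0(t)$ minimizes $\Phi_t$ over $\zeta\ge0$. Also, $\|\zeta^0(t)\|\le2$.

The optimality conditions for $\zeta=\zeta(t)$ and $\zeta^0=\zeta^0(t)$ give
\[
(H\zeta-b-ta)^\top(\zeta^0-\zeta)\ge0,\qquad(H_0\zeta^0-b-ta_0)^\top(\zeta-\zeta^0)\ge0 .
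\]
Adding them and using \eqref{e:fold}, we find
\[
\tfrac12\|\zeta-\zeta^0\|^2\le(\zeta-\zeta^0)^\top H(\zeta-\zeta^0)\le(\zeta-\zeta^0)^\top\big((H_0-H)\zeta^0+t(a-a_0)\big)\le3\eta\|\zeta-\zeta^0\| .
\]
Thus $\|\zeta-\zeta^0\|\le6\eta$, and
\begin{equation}\label{e:osc}
\big|\zeta_{d-1}(t)-\zeta_d(t)-\epsilon^{L-1}\tau^{L-1}(t)\big|\le6\sqrt2\,\epsilon^L<\epsilon^{L-1}.
\end{equation}
At the points $t_i=-1+i2^{2-L}$, $0\le i\le2^{L-1}$, we have $\tau^{L-1}(t_i)=(-1)^i$. By \eqref{e:osc}, $\zeta_{d-1}-\zeta_d$ alternates in sign at these points.

Next we construct the signal. Let $w'$ be the vector in the range of $A_T$ for which $A_T^\top w'$ equals $b$ on $U$ and zero on $T\setminus U$. For a small $h>0$, put
\[
y=A_S\one+w+hw' .
\]
Then $y=Ax$ for some $x$ supported in $T$. For $t\in[-1,1]$ and $\lambda=1-ht$, define $z$ by
\[
z_U=\frac h\gamma\,\zeta(t),\qquad z_S=\one+(A_S^\top A_S)^{-1}\big(ht\one-A_S^\top A_Uz_U\big),
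\]
and $z_j=0$ for $j\notin S\cup U$. Its residual is
\[
r=y-Az=w+hw'-ht\,\xi(A_S)-P^\perp_{A_S}A_Uz_U .
\]
Consequently,
\[
A_S^\top r=\lambda\one,\qquad A_U^\top r=\lambda\one-h\big(H\zeta(t)-b-ta\big).
\]
The vector $H\zeta(t)-b-ta$ is nonnegative and vanishes on the support of $\zeta(t)$.

As $h\to0$, we have $z_S\to\one$ and $r\to w$, uniformly in $t$. Moreover, $A_j^\top w=0$ for $j\in T\setminus(S\cup U)$, and $|A_j^\top w|<1$ for $j\notin T$. Hence, for small $h$ and all $t\in[-1,1]$,
\[
z_S>0,\qquad0<A_U^\top r\le\lambda\one,\qquad|A_j^\top r|<\lambda\quad(j\notin S\cup U).
\]
By Lemma~\ref{l:kkt}, $z=z(\lambda)$.

So the difference of two fixed coordinates of the path alternates in sign at $2^{L-1}+1$ points. Each of the $2^{L-1}$ gaps between these points contains an interval on which the path is affine and this difference moves strictly toward the next sign. The slopes on consecutive such intervals have opposite signs, so the intervals belong to different pieces. Therefore $N(A,y)\ge2^{L-1}$. \qed

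\subsection{Proof of Lemma~\ref{l:prob}}\label{ss:prob}

The hypotheses imply that $\sqrt m\ge256d$. Let $X$ be the Gaussian matrix. Write $\xi(X)=\rho\omega$ with $\rho>0$ and $\|\omega\|=1$, and write the range of $X$ as $\R\omega\oplus\mathcal V$ with $\mathcal V\perp\omega$.

Multiplying $X$ on the left by an orthogonal matrix preserves its law and the value of $\rho$, and rotates $\omega$ and $\mathcal V$. Hence, given $\rho$, the vector $\omega$ is uniform on the sphere. Given $(\rho,\omega)$, the space $\mathcal V$ is a uniform $(k-1)$-dimensional subspace of $\omega^\perp$. By Lemma~\ref{l:sv} with $t=1/4$, with probability at least $1/2$,
\begin{equation}\label{e:rho}
\sqrt k/2\le\rho\le4\sqrt k .
\end{equation}
We treat the two conditions in \eqref{e:fold} in turn.

\emph{The first condition.} Fix $\rho$ satisfying \eqref{e:rho}. Let $R=(B^\top B)^{1/2}$, so that $\|R\|,\|R^{-1}\|\le2$ by \eqref{e:B}. The matrix $BR^{-1}$ has orthonormal columns. Therefore $\phi=R^{-1}B^\top\omega$ has a density on the unit ball of $\R^d$ proportional to $(1-\|\phi\|^2)^{(m-d-2)/2}$. This density is largest at $0$, and its value there is at least $2^{-d}$, because the ball has volume at most $2^d$.

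Suppose that $\phi$ lies in the cube of side $\eta/m$ centered at $\rho^{-1}R^{-1}(\one-a_0)$. Since $B^\top\xi(X)=\rho R\phi$,
\[
\|\one-B^\top\xi(X)-a_0\|\le4\sqrt{kd}\,\eta/m\le\eta ,
\]
which is the first condition. As $\|\one-a_0\|^2=d+2$, we also have $\|\rho R\phi\|\le2\sqrt d$. Thus
\begin{equation}\label{e:omega}
\|B^\top\omega\|^2\le16d/k,\qquad\|\phi\|^2\le64d/k\le1/2 .
\end{equation}
On this cube the density is therefore at least $2^{-d}e^{-m\|\phi\|^2}\ge2^{-d}e^{-64dm/k}$. So the cube has conditional probability at least
\begin{equation}\label{e:p1}
\big(\eta/(2m)\big)^d\,e^{-64dm/k}.
\end{equation}

\emph{The second condition.} Fix, in addition, $\omega$ with $\phi$ in the cube. Let $\tilde B=(I-\omega\omega^\top)B$ and $G=\tilde B^\top\tilde B$. By \eqref{e:B} and \eqref{e:omega},
\begin{equation}\label{e:G}
\|G-I\|_F\le4d/\sqrt m+16d/k\le5d/\sqrt m ,
\end{equation}
and in particular $\|G\|,\|G^{-1}\|\le2$. Let $\Pi$ be the orthogonal projector onto $\mathcal V$. Then
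\begin{equation}\label{e:Z}
B^\top P_X^\perp B=G^{1/2}(I-Z)G^{1/2},\qquad Z=G^{-1/2}\tilde B^\top\Pi\tilde BG^{-1/2}.
\end{equation}
The matrix $Z$ is the compression, to a fixed $d$-dimensional subspace, of a uniform projector of rank $k-1$ in dimension $m-1$. It has the matrix beta distribution \cite[Section 3.3]{Mui82}. That is, its entries on and above the diagonal have a density $f$ on $\{0\prec Z\prec I\}$ proportional to
\[
\det(Z)^{\alpha}\det(I-Z)^{\beta},\qquad\alpha=\frac{k-d-2}2,\quad\beta=\frac{m-k-d-1}2 .
\]

Let $\kappa=\alpha/(\alpha+\beta)$, so that $k/(2m)\le\kappa\le1/2$. The density is largest at $\kappa I$, and $f(\kappa I)\ge2^{-d^2}$, because all entries of $Z$ lie in $[-1,1]$. Let $\Delta$ be symmetric with $\|\Delta\|\le\kappa/2$. Apply the inequality $\log(1+u)\ge u-u^2$, valid for $|u|\le1/2$, to the eigenvalues of $\Delta/\kappa$ and of $-\Delta/(1-\kappa)$. The linear terms cancel, and we get
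\begin{equation}\label{e:ratio}
\log\frac{f(\kappa I+\Delta)}{f(\kappa I)}\ge-\frac{\alpha+\beta}{\kappa(1-\kappa)}\|\Delta\|_F^2\ge-\frac{2m^2}k\|\Delta\|_F^2 .
\end{equation}

Choose $\gamma=1-\kappa$ and $Z_0=I-\gamma G^{-1/2}H_0G^{-1/2}$. By \eqref{e:H0} and \eqref{e:G},
\[
\|Z_0-\kappa I\|_F=\gamma\|G^{-1/2}(G-H_0)G^{-1/2}\|_F\le2\Big(\frac{5d}{\sqrt m}+\frac{9\sqrt d}m\Big)\le\frac{12d}{\sqrt m}.
\]
Suppose that $Z$ lies in the cube of side $\eta/m$ centered at $Z_0$, so that $\|Z-Z_0\|_F\le d\eta/m$. Then \eqref{e:Z} gives
\[
\|\gamma^{-1}B^\top P_X^\perp B-H_0\|\le\gamma^{-1}\|G\|\,\|Z-Z_0\|\le4d\eta/m\le\eta ,
\]
which is the second condition. On this cube, $\|Z-\kappa I\|_F\le13d/\sqrt m\le k/(4m)\le\kappa/2$. By \eqref{e:ratio}, the cube has conditional probability at least
\begin{equation}\label{e:p2}
\big(\eta/(2m)\big)^{d^2}e^{-338d^2m/k}.
\end{equation}

It remains to multiply $1/2$, \eqref{e:p1} and \eqref{e:p2}. Since $\log(2m/\eta)\le(L+2)\log m\le d\log m$ and $d\ge4$, the product is at least $\exp(-400d^2m/k-2d^3\log m)$. \qed

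\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

Throughout, $n$ is larger than a suitable absolute constant. By \eqref{e:L}, we have $K\ge\log^{12}n$ and $m\le K^2\le n^2$. Put
\[
d=2L,\qquad k=\lfloor K/\log^2n\rfloor,\qquad s=d+\lceil C_1k\log k\rceil .
\]
Then $k\ge k_1$, $k\le m/4$ and
\[
d\sqrt m\le\frac{2K}{\log^4n}\le\frac{4k}{\log^2n},\qquad d^3\le\frac{8K}{\log^{12}n}\le\frac{16k}{\log^{10}n},\qquad s\le\frac{2C_1K}{\log n}\le\frac K4 .
\]
Hence $64d\sqrt m\le k$, and
\begin{equation}\label{e:budget}
\frac{400d^2m}k+2d^3\log m\le\frac{6400k}{\log^4n}+\frac{64k}{\log^9n}\le k_* .
\end{equation}

We first find a folded block. Fix $\lfloor n/s\rfloor$ disjoint subsets of $[n]$ of size $s$, which we call groups. There are at least $(\log n)/(4C_1)$ of them. In each group $T$, fix a subset $U$ of size $d$. Call $T$ \emph{successful} if $A_S$ folds $A_U$ for some $S\subset T\setminus U$ of size $k$.

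Since $\EE\|A_U^\top A_U-I\|_F^2=d(d+1)/m$, Markov's inequality shows that $B=A_U$ satisfies \eqref{e:B} with probability at least $7/8$. Condition on such an $A_U$, and let $\cE$ be the set of $m\times k$ matrices that fold it. This set is invariant by \eqref{e:inv}. By Lemma~\ref{l:prob} and \eqref{e:budget}, $\mu_k(\cE)\ge e^{-k_*}$. Applying Theorem~\ref{t:hit} to $A_{T\setminus U}$, which is independent of $A_U$, we see that $T$ is successful with probability at least $7/16$. The groups are independent, so the probability that none is successful is at most
\begin{equation}\label{e:fail1}
(9/16)^{(\log n)/(4C_1)}.
\end{equation}

Next we check the remaining hypotheses of Theorem~\ref{t:long}. For a successful group $T$, let $S$ be the lexicographically first admissible set, and define $w$ as in \eqref{e:w}. The event of success and the vector $w$ both depend on $A_T$ only.

As $s\le m/4$, Lemma~\ref{l:sv} gives $\sigma_{\min}(A_T)\ge1/4$ except with probability $2e^{-m/32}$. When this bound holds and $T$ is successful,
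\[
\|w\|^2\le16(k+d)\le32k .
\]
Given such an $A_T$, each $A_j^\top w$ with $j\notin T$ is a centered normal variable of variance at most $32k/m\le32/\log^2n$. Take a union bound over all groups and all $j$. The probability that some successful group violates \eqref{e:w} is at most
\begin{equation}\label{e:fail2}
2ne^{-m/32}+2n^2e^{-(\log^2n)/64}.
\end{equation}

Since $m\ge K\ge\log^{12}n$, the sum of \eqref{e:fail1} and \eqref{e:fail2} is at most $n^{-c}$ for an absolute constant $c>0$. Outside these events and the null event of Lemma~\ref{l:kkt}, Theorem~\ref{t:long} applies to some group $T$. It provides a signal $x$ with at most $s\le K$ nonzero entries and $N(A,Ax)\ge2^{L-1}$. \qed

\section{Conclusions and Future Work}\label{s:con}

We have shown that a Gaussian sensing matrix does not make the homotopy algorithm efficient for all sparse signals. For $n$ polynomial in $K$ and the usual number of measurements, some $K$-sparse signal requires $\exp(K^{1/3-o(1)})$ iterations. The worst case remains superpolynomial up to $m=K^2/\log^{12}n$, and it is at most $K$ once $m\ge CK^2\log n$. Both regimes are explained by the margins of the inactive columns against a flat sign vector.

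The following problems are not resolved here.
\begin{enumerate}
\item We do not know the true order of $\log N_K(A)$ for Gaussian matrices. The exponent $1/3$ arises from prescribing about $d^2$ correlations to about $d\log m$ digits each, and we do not claim that it is optimal. The logarithmic gap in Corollary~\ref{c:threshold} also remains.
\item Lemma~\ref{l:marg} relies on rotation invariance. It would be interesting to extend Theorem~\ref{t:main} to Bernoulli matrices, partial Fourier matrices, and Gaussian matrices with normalized columns.
\item Our proof shows that a hard signal exists, but gives no efficient way to compute one from $A$. It is open whether this can be done in polynomial time.
\item Theorem~\ref{t:hit} does not involve the Lasso. It may give lower bounds on random matrices for other active set methods.
\end{enumerate}

\end{document}
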